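\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\lTV}{\mathit{lTV}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{A short proof of $q$-hyperbolicity for two families of double twist knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kalfagianni and Melby showed that the Turaev--Viro invariants of two infinite families of double twist knots grow exponentially. Their proof depends on the long asymptotic analysis, due to Ohtsuki and to Wong and Yang, of surgeries on the figure-eight knot. We give a proof that does not use this analysis. We compute the required asymptotics from the residue theorem and a single application of Laplace's method, with no numerical input and no slope treated separately.
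\end{abstract}

\maketitle

\section{Introduction}

For a compact oriented $3$-manifold $M$ and an odd integer $r\geq 3$, let $TV_r(M)$ be the Turaev--Viro invariant of $M$ at $q=e^{2\pi i/r}$, and put
\[
\lTV(M):=\liminf_{r\to\infty,\ r\text{ odd}}\ \frac{2\pi}{r}\log|TV_r(M)|.
\]
One calls $M$ \emph{$q$-hyperbolic} if $\lTV(M)>0$, and a knot $K\subset S^3$ is $q$-hyperbolic if its exterior $M_K$ is. The volume conjecture of Chen and Yang \cite{CY} predicts that $\lTV(M)=\vol(M)$ for hyperbolic $M$. Even positivity is hard to prove, because the sums that define the invariants have exponentially large cancellations.

The first infinite families of hyperbolic, $q$-hyperbolic knots were found by Kalfagianni and Melby \cite{KM}. They observed that certain double twist knots share a Dehn filling with the figure-eight knot $4_1$. By Detcherry and Kalfagianni \cite{DK}, filling does not increase $\lTV$. The rest of the proof, and nearly all of its length, lies in the volume conjecture for fillings of $4_1$. This was proved by Ohtsuki \cite{Oh} for integral slopes and by Wong and Yang \cite{WY} in general, in papers of more than seventy pages each. Both use Poisson summation in two variables and then estimate the Fourier coefficients. Later work on other fillings, such as \cite{CZ,Sh}, also goes through Poisson summation.

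In this paper we prove the main theorem of \cite{KM} without quoting any result on the asymptotics of quantum invariants.

\subsection{Main results}
We write $M_K(s)$ for the filling of $M_K$ along the slope $s$. Let $D(k,l)$ be the double twist knot whose two twist regions contain $k$ and $l$ right-handed half-twists. As in \cite{KM}, $D(2,2)$ is then the left-handed trefoil and $D(2,-2)=4_1$. Set
\[
D_n:=D(2n,-3),\quad D_n':=D(2n,-2),\quad M_n:=M_{D_n}(4n+1),\quad M_n':=M_{D'_n}(-1).
\]

\begin{thm}[Kalfagianni--Melby]\label{thm:main}
Let $n\neq 0,-1$ be an integer.
\begin{enumerate}[(a)]
\item Both $D_n$ and $D_n'$ are $q$-hyperbolic.
\item The manifold $M_n$ is hyperbolic and $q$-hyperbolic, and so is $M_n'$ if $n\neq1$.
\item $\lTV(M_{D_n})\geq\vol(M_n)$ and $\lTV(M_{D_n'})\geq\vol(M_n')$, where $\vol(M_1'):=0$.
\end{enumerate}
\end{thm}

This statement corrects two slips in the arXiv version of \cite[Theorem 1.1]{KM}. There the slope defining $M'_n$ is printed as $+1$, and $M_1'$ is not excluded from (b). Both corrections are forced; see Remark \ref{rem:sign}. We deduce Theorem \ref{thm:main} from the following.

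\begin{thm}\label{thm:fig8}
Let $b\in\Z$, $m\geq1$ and $p=bm+1$, and suppose that $|p|\geq5$ or $m\geq2$. Then $M=M_{4_1}(p/m)$ is hyperbolic, and there is a constant $C>0$ such that
\[
TV_r(M)=(C+o(1))\,e^{\frac{r}{2\pi}\vol(M)}\qquad\text{as } r\to\infty,\ r\text{ odd}.
\]
\end{thm}

Theorem \ref{thm:fig8} is contained in \cite{WY}, where all slopes are treated and $C$ is identified. Only the proof is new. It rests on two observations.

First, the half of Habiro's sum that contains the misleading large terms adds up to $O(r)$, by one contour integral (Lemma \ref{lem:cancel}). Second, the surgery weights are the residues of an explicit odd function. The sum over colors is therefore a single integral around a rectangle, and there are no Fourier coefficients to estimate.

Every error term is then bounded by convexity. In \cite{WY} the errors are compared with $\frac12\vol(M_{4_1})$. That comparison uses a volume estimate for Dehn fillings and a SnapPy computation, and it fails for the Meyerhoff manifold $M_1$. Our argument covers $M_1$ along with the rest.

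Several ideas come from earlier work. Andersen and Hansen \cite{AH} wrote the colored Jones sum of $4_1$ as a contour integral of quantum dilogarithms; see also \cite{WA}. The potential function, the use of Gauss sum reciprocity, the concavity and convexity of the potential, and the identification of its critical equations with the gluing equations all appear in \cite{WY}, following \cite{MY,Oh}. Bounding a volume from below by evaluating a concave function at test points is the method of Casson and Rivin; see \cite{FG}. The reduction to $4_1$ is that of \cite{KM}.

\subsection{Organization}
In Section \ref{sec:knots} we derive Theorem \ref{thm:main} from Theorem \ref{thm:fig8}. Section \ref{sec:fig8} contains the proof of Theorem \ref{thm:fig8}.

\section{\texorpdfstring{$q$}{q}-hyperbolic double twist knots}\label{sec:knots}

Throughout, $r$ is odd and $h:=2\pi/r$. We recall the $SO(3)$ Reshetikhin--Turaev invariant $RT_r$ of \cite{BHMV} at $A=e^{ih/2}$. The colors are $N=1,\dots,\frac{r-1}2$. The value of the unknot, the twist coefficient, and the value of the Hopf link are
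\[
d_N=(-1)^{N-1}\frac{\sin Nh}{\sin h},\quad \theta_N=(-1)^{N-1}A^{N^2-1},\quad H_{NN'}=(-1)^{N+N'}\frac{\sin NN'h}{\sin h}.
\]
A $0$-framed knot $K$ colored by $N$ has bracket $d_NJ_N(K)$, where $J_N$ is the normalized colored Jones polynomial at $t=A^4$. Put $\eta=2\sin h/\sqrt r$, so that $\eta^2\sum_N d_N^2=1$. If $M$ is surgery on a framed link $L$ with $k$ components, then
\begin{equation}\label{eq:RT}
|RT_r(M)|=\eta^{k+1}\Big|\sum_{N_1,\dots,N_k}d_{N_1}\cdots d_{N_k}\langle L\rangle_{N_1,\dots,N_k}\Big|.
\end{equation}
By \cite{Ro} and \cite[Theorems 1.1, 2.9 and 3.1]{DKY}, for closed connected $M$ and for a knot $K$,
\begin{equation}\label{eq:TV}
TV_r(M)=2^{b_2(M;\Z_2)-1}|RT_r(M)|^2,\qquad TV_r(M_K)=\eta^2\sum_N|d_NJ_N(K)|^2 .
\end{equation}

We need only the following case of the filling inequality of \cite{DK}.

\begin{lem}\label{lem:fill}
For every knot $K$ and every $b\in\Z$, we have $\lTV(M_K(b))\leq\lTV(M_K)$.
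\end{lem}

\begin{proof}
By \eqref{eq:RT}, $|RT_r(M_K(b))|=|\sum_N(\eta\, d_N\theta_N^b)(\eta\, d_NJ_N(K))|$. The Cauchy--Schwarz inequality gives $|RT_r(M_K(b))|^2\leq TV_r(M_K)$. Now use \eqref{eq:TV}.
\end{proof}

The next lemma is obtained in \cite{KM} by surgery moves. It also follows from a symmetry.

\begin{lem}\label{lem:surgery}
For $n\neq0$ we have $M_n\cong M_{4_1}(-4-1/n)$ and $M_n'\cong M_{4_1}(-1/n)$.
\end{lem}

\begin{proof}
Let $l\in\{-2,-3\}$. Let $L$ consist of the unknot $D(0,l)$ and a circle around the two strands of its empty twist region. Its diagram is a row made of a clasp, $l$ half-twists and a second clasp, so $L$ is a two-bridge link (the twisted Whitehead link of \cite{BW}). Hence an isotopy of $S^3$ exchanges its components \cite[Chapter 12]{BZ}. The absolute value $\lambda$ of the linking number is $0$ for $l=-2$ and $2$ for $l=-3$.

Surgery on the circle with slope $-1/n$ turns $D(0,l)$ into $D(2n,l)$ and adds $n\lambda^2$ to its slope \cite[Section 9.H]{Rolfsen}. Fill the components of $L$ with slopes $-1/n$ and $-1/e$, where $e=\pm1$, in the two possible orders. We get
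\begin{equation}\label{eq:swap}
M_{D(2n,l)}(-1/e+n\lambda^2)\cong M_{D(2e,l)}(-1/n+e\lambda^2).
\end{equation}
Take $(l,e)=(-3,-1)$ and $(l,e)=(-2,1)$, and note that $D(-2,-3)=D(2,-2)=4_1$.
\end{proof}

\begin{remark}\label{rem:sign}
For $(l,e)=(-2,-1)$, equation \eqref{eq:swap} shows that $M_{D'_n}(+1)$ is a surgery on the trefoil $D(-2,-2)$, so it is never hyperbolic. The slope in the definition of $M_n'$ must therefore be $-1$. Also, $M_1'=M_{4_1}(-1)$ is Seifert fibered, so it has to be left out of part (b).
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $4_1$ is amphicheiral, the sign of a slope on it is irrelevant. Up to sign, the slopes in Lemma \ref{lem:surgery} are $b+1/|n|$ with $b\in\{0,\pm4\}$. Theorem \ref{thm:fig8} applies to them when $|n|\geq2$, and also to $M_1\cong M_{4_1}(5)$. So these manifolds are hyperbolic, and $\lTV$ equals their volume. This proves (b).

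Lemma \ref{lem:fill} now gives (a) and (c) for every knot except $D_1'=4_1$. For that knot it gives $\lTV(M_{4_1})\geq\lTV(M_{4_1}(5))>0$.
\end{proof}

\section{Surgeries on the figure-eight knot}\label{sec:fig8}

Fix $b,m,p$ and $M$ as in Theorem \ref{thm:fig8}, and let $r$ be large. Constants may depend on the slope but not on $r$. Put
\[
Z:=h\big(\tfrac12+\Z\big).
\]
Since $r$ is odd, $\pi\in Z$, and $\pi/2$ is at distance $h/4$ from both $Z$ and $h\Z$. The substitution $Nh=\pi-z$ identifies the colors $N$ with the points $z\in Z\cap(0,\pi)$. With $J_N=J_N(4_1)$, we set
\[
\mathcal J(z):=\sin(\pi z/h)\,\sin z\ J_N .
\]
This is $d_NJ_N\sin h$, up to a sign that does not depend on $N$.

\subsection{The surgery formula}
For $k\in\Z$ put $z_k=z+(2k+1)\pi$, and define
\[
T_k(z):=(-1)^k\sin\frac{z_k}{m}\ \exp\Big(\frac{i}{2h}\Big(bz^2+\frac{z_k^2}{m}\Big)\Big),
\]
\[
W:=\sum_{k=0}^{m-1}T_k,\qquad \kappa(z):=\frac{W(z)}{1+e^{2\pi iz/h}} .
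\]

\begin{lem}\label{lem:formula}
We have
\[
|RT_r(M)|=\frac{4}{r\sqrt m}\,|\Sigma|,\qquad\text{where}\quad \Sigma:=\sum_{z\in Z\cap(0,\pi)}W(z)\mathcal J(z).
\]
The function $\kappa$ is odd, its poles lie in $Z$, and its residue at $z\in Z$ is $-\frac{h}{2\pi i}W(z)$.
\end{lem}

\begin{proof}
The manifold $M$ is surgery on $4_1$ with framing $b$ and on a meridian with framing $-m$. As $d_{N'}=H_{1N'}$, equation \eqref{eq:RT} reads
\[
|RT_r(M)|=\eta^3\Big|\sum_{N,N'}d_NJ_N\,\theta_N^b\,\theta_{N'}^{-m}H_{NN'}H_{1N'}\Big|.
\]
Let $Nh=\pi-z$ and $N'h=\pi-\mu$. Up to factors of modulus one that do not depend on the colors, $\theta_N=e^{iz^2/2h}$ and $H_{NN'}\sin h=\cos(z\mu/h)$. So the sum over $N'$ is, in the same sense, $(\sin h)^{-2}$ times
\begin{multline}\label{eq:inner}
\sum_{\mu\in Z\cap(0,\pi)}e^{-im\mu^2/2h}\cos\frac{z\mu}{h}\cos\frac{(\pi-h)\mu}{h}\\
=\frac14\sum_{\xi=z\pm(\pi-h)}\ \sum_{\mu\in Z/2\pi\Z}e^{i(2\xi\mu-m\mu^2)/2h}.
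\end{multline}
Here we used that the summand on the left is even and vanishes at $\mu=\pi$.

Gauss sum reciprocity \cite[Theorem 1.2.2]{BEW} states that, for $\nu\equiv mr \pmod 2$,
\[
\sum_{l=0}^{r-1}e^{\pi i(\nu l-ml^2)/r}=\sqrt{r/m}\ e^{\frac{\pi i}4(\frac{\nu^2}{mr}-1)}\sum_{k=0}^{m-1}e^{\pi i(rk^2+\nu k)/m}.
\]
Since $\xi\in h\Z$, we may take $\nu=2\xi/h-m$ and $\mu=(l+\frac12)h$. The last sum in \eqref{eq:inner} becomes
\[
e^{-\pi i/4}\sqrt{r/m}\sum_{k\bmod m}(-1)^ke^{i(\xi+2\pi k)^2/2mh}.
\]
Pair the term $k$ for $\xi=z+\pi-h$ with the term $k+1$ for $\xi=z-\pi+h$. They add up to
\[
(-1)^k\big(e^{i(z_k-h)^2/2mh}-e^{i(z_k+h)^2/2mh}\big)=-2i\,e^{ih/2m}\,e^{-ibz^2/2h}\,T_k(z).
\]
As $\eta^3=8r^{-3/2}\sin^3h$, this gives the formula for $|RT_r(M)|$.

Directly from the definition, $T_{k+m}(z)=-e^{2\pi iz/h}T_k(z)$ and $T_k(-z)=T_{-1-k}(z)$. Hence $W(-z)=-e^{-2\pi iz/h}W(z)$, and $\kappa$ is odd. The residues are immediate.
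\end{proof}

\subsection{The double sine function}
Let $\mathcal S$ be the strip $0\leq\re\alpha\leq\pi$. With the principal logarithm, put
\[
\ell(\alpha):=\log(2\sin\alpha),\qquad \Psi(\alpha):=\int_{\pi/2}^\alpha\ell,\qquad V(z,w):=\Psi(w+z)+\Psi(w-z).
\]
The function $\Psi$ is continuous on $\mathcal S$, and on $[0,\pi]$ it is minus the Lobachevsky function. So $\Psi(\pi)=0$, $\Psi>0$ on $(\pi/2,\pi)$, and the maximum of $\Psi$ on $[0,\pi]$ is $c_1:=\Psi(5\pi/6)$.

Let $\psi(s,t):=\re\Psi(s+it)$. The formulas $\partial_t\psi=-\arg\sin(s+it)$ and $\partial_s^2\psi=-\partial_t^2\psi=\sin2s/(\cosh2t-\cos2s)$ give two facts.
\begin{enumerate}
\item[(P1)] $\psi$ is even in $t$, and $|\partial_t\psi|\leq\pi/2$. It decreases with $|t|$ if $s<\pi/2$ and increases with $|t|$ if $s>\pi/2$. Also $\psi(\pi/2,t)=0$ and $\psi(\pi,t)=\pi|t|/2$.
\item[(P2)] $\partial_s^2\psi<0<\partial_t^2\psi$ for $\pi/2<s<\pi$.
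\end{enumerate}
Define $a\in(\pi/5,\pi/4)$ by $\cos2a=1/4$, and let
\[
c_0:=V(a,\pi/2+a)=\Psi(\pi/2+2a)\in(0,c_1].
\]
For real arguments we have $\partial_sV(x,s)=\log(2\cos2x-2\cos2s)$ and $\partial_xV(x,s)=\log\frac{\sin(s+x)}{\sin(s-x)}$. In particular, the maximum of $V(a,\cdot)$ on $[\pi/2,\pi-a]$ is at $\pi/2+a$. We obtain two more facts.
\begin{enumerate}
\item[(P3)] If $0\leq x\leq a$, then $V(x,s)$ increases with $s$ for $|s-\pi/2|\leq x$, and $V(x,\pi/2)=0$.
\item[(P4)] If $s>\pi/2$, then $V(x,s)$ strictly decreases with $x\in[0,\pi-s]$. If $x\geq a$ and $\pi/2\leq s\leq\pi-x$, then $V(x,s)\leq c_0$.
\end{enumerate}

We interpolate products of sines by the double sine function. For $\alpha\in\mathcal S$ let
\[
F(\alpha):=\exp\int_0^\infty\Big(\frac{\alpha-\pi/2}{\pi ht}-\frac{\sinh((2\alpha-\pi)t)}{2\sinh(ht)\sinh(\pi t)}\Big)\frac{dt}{t}.
\]
This is the hyperbolic gamma function of \cite[Section III.A]{Ru} with periods $h$ and $\pi$, evaluated at $i(\alpha-\pi/2)$. It extends meromorphically to the plane, has no poles in $\re\alpha>-h/2$, and satisfies $F(\bar\alpha)=\overline{F(\alpha)}$ and
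\begin{equation}\label{eq:F}
\frac{F(\alpha+h/2)}{F(\alpha-h/2)}=2\sin\alpha,\qquad \frac{F(\alpha+\pi)}{F(\alpha)}=2\cos\frac{\pi\alpha}h,\qquad F(\alpha)F(\pi-\alpha)=1 .
\end{equation}

\begin{lem}\label{lem:F}
On $\mathcal S$ we have $F=\exp(\Psi/h+E_h)$, where $|E_h(\alpha)|\leq C(1+|\im\alpha|)$. Moreover, $E_h\to0$ locally uniformly in the interior of $\mathcal S$.
\end{lem}

\begin{proof}
Replacing $\sinh(ht)$ by $ht$ in the integral gives $\Psi_0(\alpha)/h$, where $\Psi_0$ is continuous on $\mathcal S$ and does not depend on $h$. After rescaling $t$, the difference is
\[
E_h(\alpha)=\int_0^\infty\frac{\sinh((2\alpha-\pi)t/h)}{2\sinh(\pi t/h)}\Big(\frac1t-\frac1{\sinh t}\Big)\frac{dt}t .
\]
The first factor has modulus at most $1+|\im\alpha|$ on $\mathcal S$, and it tends to $0$ locally uniformly in the interior. The rest of the integrand is integrable. This proves both claims about $E_h$. Letting $h\to0$ in the first equation of \eqref{eq:F} gives $\Psi_0'=\ell$. Since $\Psi_0(\pi/2)=0$, we have $\Psi_0=\Psi$.
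\end{proof}

\subsection{The colored Jones sum}
Put $G(z,w):=F(w+z)F(w-z)$.

\begin{lem}\label{lem:cancel}
Uniformly for $z\in Z\cap(0,\pi)$,
\[
\mathcal J(z)=\sum_{w\in Z,\ \pi/2<w<\pi-z}G(z,w)+O(r).
\]
\end{lem}

\begin{proof}
With $Nh=\pi-z$, Habiro's formula \cite{Ma} reads
\[
J_N=\sum_{k=0}^{N-1}(-1)^k\prod_{l=1}^k4\sin(z+lh)\sin(z-lh).
\]
By \eqref{eq:F}, the function $P(w):=F(z+w)F(\pi-z+w)$, which is holomorphic for $\re w\geq0$, satisfies
\[
P(w)=\frac{F(z+w)}{F(z-w)}=2\cos\frac{\pi(w-z)}h\ G(z,w).
\]
At $w=(k+\frac12)h>0$ it equals $\prod_{|l|\leq k}2\sin(z+lh)$, which vanishes if $w>\pi-z$. Therefore
\[
\mathcal J(z)=\tfrac12\sin(\pi z/h)\sum_{w\in Z,\ w>0}\sin(\pi w/h)P(w).
\]
For $z,w\in Z$ we have $\cos(\pi(w-z)/h)=\sin(\pi w/h)\sin(\pi z/h)$. So the terms with $w>\pi/2$ give the sum in the statement.

By the residue theorem, the remaining terms contribute
\[
\pm\frac1{4ih}\oint\frac{P(w)}{\cos(\pi w/h)}\,dw,
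\]
taken around the rectangle $0\leq\re w\leq\pi/2$, $|\im w|\leq1$. We show that the integrand is bounded for all real $z\in(0,\pi)$. As $P$ is unchanged by $z\mapsto\pi-z$, we may assume $z\leq\pi/2$.

On the left side, $|P(it)|=|F(z+it)/F(z-it)|=1$ and $|\cos(\pi w/h)|\geq1$. On the other three sides, $\cos(\pi(w-z)/h)/\cos(\pi w/h)$ is bounded, so it suffices to bound $G$. On the right side, $F(w-z)=1/F(\bar w+z)$, so $|G|=1$.

Finally, on each line $\im\alpha=\pm1$ we have $|2\sin\alpha|>1$. Thus $|F|$ increases under $\alpha\mapsto\alpha+h$. Within $\mathcal S$ it is comparable to $e^{\psi(s,1)/h}$, where $\psi(s,1)$ is increasing and Lipschitz in $s=\re\alpha$. Hence $|F(\alpha)|\leq C|F(\alpha')|$ whenever $\alpha'\in\mathcal S$ lies to the right of $\alpha$ on such a line. On the top and bottom sides this gives $|G(z,w)|\leq C^2|G(z,\pi/2\pm i)|=C^2$.
\end{proof}

To move $z$ off the real axis, we sum over $\alpha=w+z$ in place of $w$. Define
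\[
f(z):=\sum_{\alpha\in h\Z,\ \pi/2<\alpha<\pi}F(\alpha)F(\alpha-2z),
\]
which is holomorphic near the strip $0\leq\re z\leq a$. For $z\in Z\cap(0,a]$, this is the sum in Lemma \ref{lem:cancel} together with the terms $\pi/2-z<w<\pi/2$. The extra terms are bounded, by (P3) and Lemma \ref{lem:F}. Thus
\begin{equation}\label{eq:Jf}
\mathcal J(z)=f(z)+O(r)\qquad\text{for } z\in Z\cap(0,a].
\end{equation}
Let $Q$ be the square $\{(x,s)\in\R^2:\ \pi/2\leq s\pm x\leq\pi\}$.

\begin{lem}\label{lem:integral}
Let $z=x+iy$ with $0\leq x\leq a$, and let $t\in\R$. Let $I$ be the segment $\{s+it:(x,s)\in Q\}$, and let $B$ be the larger of the values of $\re V(z,\cdot)$ at its endpoints. Then, uniformly for bounded $y$ and $t$,
\[
f(z)=\frac1h\int_IG(z,w)\,dw+O(re^{B/h}).
\]
\end{lem}

\begin{proof}
Let $g(\alpha)=F(\alpha)F(\alpha-2z)$ and $\rho(\alpha)=\re(\Psi(\alpha)+\Psi(\alpha-2z))$. By Lemma \ref{lem:F} and (P1),
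\[
|g(\alpha)|\leq Ce^{(\rho(\re\alpha)+4|\im\alpha|)/h}\qquad\text{for }\pi/2\leq\re\alpha\leq\pi .
\]
We use the Abel--Plana method. Write $f(z)=\frac1{2ih}\oint g(\alpha)\cot(\pi\alpha/h)\,d\alpha$, on a contour that crosses the real axis vertically at $\pi/2$ and $\pi$. On it, $\cot(\pi\alpha/h)=\mp i+O(e^{-2\pi|\im\alpha|/h})$ for $\pm\im\alpha>0$. For the constant terms, flatten the two halves of the contour onto $[\pi/2,\pi]$. For the remainders, push them to $\pm i\infty$, which is allowed because $4<2\pi$. This gives
\[
f(z)=\frac1h\int_{\pi/2}^\pi g(\alpha)\,d\alpha+O\big(e^{\rho(\pi/2)/h}+e^{\rho(\pi)/h}\big).
\]
Now deform the path of integration to the polygon
\[
\tfrac\pi2\ \longrightarrow\ \tfrac\pi2+2x\ \longrightarrow\ \tfrac\pi2+2x+i(t+y)\ \longrightarrow\ \pi+i(t+y)\ \longrightarrow\ \pi .
\]
Its third edge is $I+z$. It remains to check that $\rho\leq B$ on the other three edges.

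On the first edge, (P1) and (P3) give
\[
\rho(\alpha)\leq V(x,\alpha-x)\leq V(x,\pi/2+x)=\rho(\pi/2+2x).
\]
On the second, $\rho=\psi(\pi/2+2x,\im\alpha)$. On the fourth, $\rho=\frac\pi2|\im\alpha|+\psi(\pi-2x,\im\alpha-2y)$. By (P1), both of these are nondecreasing as $\alpha$ moves away from the real axis.
\end{proof}

\subsection{The critical point}
The exponents of $G$ and of $T_0$ combine to give the potential
\[
\Phi(z,w):=V(z,w)+\frac im\Big(\frac p2z^2+\pi z\Big).
\]
Write $(z,w)=\sigma+i\tau$ with $\sigma=(x,s)\in Q$ and $\tau=(y,t)\in\R^2$. The real part of $\Phi$ is
\[
U(\sigma,\tau)=\psi(s+x,t+y)+\psi(s-x,t-y)-\frac{(\pi+px)y}{m}.
\]
By (P2), $U$ is strictly concave in $\sigma$ and convex in $\tau$.

We use Thurston's description of the fillings of $4_1$ (\cite[Sections 4.3--4.6]{Th}; see also \cite{NZ}). If $|p|\geq5$ or $m\geq2$, there are $\zeta_1,\zeta_2$ in the upper half-plane such that
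\begin{equation}\label{eq:glue}
\sum_{j=1}^2\big(\log\zeta_j+\log(1-\zeta_j)\big)=0,\qquad pu+mv=2\pi i,
\end{equation}
where $u=\log\zeta_2+\log(1-\zeta_1)$ and $v=2\log\zeta_1+2\log(1-\zeta_1)$. The manifold $M$ is hyperbolic, and $\vol(M)=\mathcal D(\zeta_1)+\mathcal D(\zeta_2)$. Here
\[
\mathcal D(\zeta)=\im\operatorname{Li}_2(\zeta)+\arg(1-\zeta)\log|\zeta|
\]
is the volume of the ideal tetrahedron of shape $\zeta$. It is invariant under $\zeta\mapsto1/(1-\zeta)$, and it attains its maximum $2c_1$ only at $\zeta=e^{\pi i/3}$ \cite[Chapter 7]{Th}.

\begin{lem}\label{lem:crit}
Let $c:=\frac12\vol(M)$. The function $\Phi$ has a critical point $\sigma^*+i\tau^*$, with $\sigma^*=(x^*,s^*)$ in the interior of $Q$ and $\tau^*=(y^*,t^*)$, such that:
\begin{enumerate}[(a)]
\item $U(\sigma^*,\tau^*)=c$, and $U(\sigma,\tau^*)<c$ for all other $\sigma\in Q$;
\item $y^*>0$ and $\pi y^*(1-1/m)<c$;
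\item $c_0<c$ and $|x^*|<a$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The map $\alpha\mapsto\zeta=1/(1-e^{-2i\alpha})$ is a bijection from the strip $\pi/2<\re\alpha<\pi$ to the upper half-plane. Under it,
\[
\log\zeta=i(\alpha-\pi/2)-\ell(\alpha),\qquad\log(1-\zeta)=-i(\alpha-\pi/2)-\ell(\alpha).
\]
Let $w+z$ and $w-z$ correspond to $\zeta_1$ and $\zeta_2$. The first equation of \eqref{eq:glue} says that $\ell(w+z)+\ell(w-z)=0$, that is, $\partial_w\Phi=0$. It follows that $u=-2iz$ and $v=-2\partial_zV$, so the second equation says that $\partial_z\Phi=0$. We take this critical point.

Differentiation shows that $\operatorname{Li}_2(e^{-2i\alpha})=2i\Psi(\alpha)+(\alpha-\pi/2)^2-\pi^2/12$. Hence, for $\alpha=s+it$,
\[
\mathcal D(\zeta)=\mathcal D(e^{-2i\alpha})=2(\psi-t\,\partial_t\psi)(s,t).
\]
The last term of $U$ is linear in $\tau$. So, at the critical point,
\[
\vol(M)=2(U-\tau\cdot\nabla_\tau U)=2U.
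\]
Strict concavity gives the rest of (a).

(b) We evaluate (a) at $\sigma=(0,5\pi/6)$ and at $\sigma=(0,\pi)$. By (P1),
\begin{equation}\label{eq:test}
c\geq2c_1-\pi y^*/m,\qquad c>\pi|y^*|-\pi y^*/m .
\end{equation}
The two tetrahedra are not both regular, since otherwise $u=v=0$. So $c<2c_1$, and \eqref{eq:test} gives (b).

(c) If $m\geq2$, adding the two inequalities \eqref{eq:test} gives $c>c_1\geq c_0$. If $|p|\geq5$, then $\pi/|p|<a$, and we evaluate (a) at $\sigma=(-\pi/p,\pi/2+a)\in Q$. The last term of $U$ vanishes there, so (P1) and (P4) give
\[
c\geq V(\pi/|p|,\pi/2+a)>V(a,\pi/2+a)=c_0 .
\]
Finally, convexity in $\tau$ gives $c\leq U(\sigma^*,0)=V(|x^*|,s^*)$. As $c>c_0$, (P4) forces $|x^*|<a$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fig8}}
Call a quantity \emph{negligible} if it is $O(e^{(c-\epsilon)/h})$ for some $\epsilon>0$. Multiplication by a power of $r$ preserves this property.

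Let $a_r$ be the largest multiple of $h$ not exceeding $a$. By Lemmas \ref{lem:F} and \ref{lem:cancel}, (P4) and the continuity of $V$, we have $|\mathcal J(z)|\leq e^{(c_0+o(1))/h}$ for $z>a_r$. Also, $W$ is bounded on $\R$, and $0<c_0<c$. So \eqref{eq:Jf} and Lemma \ref{lem:formula} give, up to a negligible error,
\[
\Sigma=\sum_{z\in Z\cap(0,a_r)}W(z)f(z)=-\frac1h\oint\kappa(z)f(z)\,dz,
\]
where the contour bounds the rectangle $0\leq x\leq a_r$, $|y|\leq y^*$.

Since $\kappa$ is odd, the substitution $z\mapsto-z$ moves the lower half of the contour into the upper half-plane. Let $\tilde f(z)=f(z)$ for $x\geq0$ and $\tilde f(z)=f(-z)$ for $x<0$. Let $\Gamma$ be the polygon $a_r\to a_r+iy^*\to-a_r+iy^*\to-a_r$. Then
\begin{equation}\label{eq:fold}
\oint\kappa f\,dz=\int_\Gamma\kappa\tilde f\,dz-\int_0^{iy^*}\kappa(z)\big(f(z)-f(-z)\big)\,dz .
\end{equation}
As $G$ and $V$ are even in $z$, Lemma \ref{lem:integral} holds for $\tilde f$ and $|x|\leq a$.

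On the paths in \eqref{eq:fold} we have $|1+e^{2\pi iz/h}|\geq\frac12$ and $|T_k(z)|\leq Ce^{-((2k+1)\pi+px)y/mh}$. Hence
\begin{equation}\label{eq:kappa}
|\kappa(z)|\leq Ce^{-(\pi+px)y/mh}.
\end{equation}
On the top side of $\Gamma$ the term $T_0$ dominates, and uniformly
\begin{equation}\label{eq:top}
\kappa(z)=e^{i\pi^2/2mh}\,e^{\frac{i}{mh}(\frac p2z^2+\pi z)}\Big(\sin\frac{z+\pi}m+o(1)\Big).
\end{equation}
We estimate the three parts of \eqref{eq:fold} in turn.

\smallskip
\emph{The imaginary axis.} Apply Lemma \ref{lem:integral} with $t=0$ to $z=iy$ and to $z=-iy$. The two integrals are equal, and $B=\pi y$ by (P1). So the second integrand in \eqref{eq:fold} is $O(re^{\pi y(1-1/m)/h})$ for $0\leq y\leq y^*$. This is negligible by Lemma \ref{lem:crit}(b).

\smallskip
\emph{The vertical sides of $\Gamma$.} At $z=\pm a_r+i\lambda y^*$, with $0\leq\lambda\leq1$, apply Lemma \ref{lem:integral} with $t=\lambda t^*$. Together with Lemma \ref{lem:F} and \eqref{eq:kappa}, it gives
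\[
|\kappa\tilde f|\leq Cr\max_\sigma e^{U(\sigma,\lambda\tau^*)/h},
\]
where $\sigma$ ranges over the points of $Q$ with $|x|=a_r$. By convexity,
\[
U(\sigma,\lambda\tau^*)\leq\max\{U(\sigma,0),\,U(\sigma,\tau^*)\}.
\]
The first value is at most $c_0+o(1)$, by (P4). The second is bounded away from $c$, by Lemma \ref{lem:crit}(a), because $|x^*|<a$. So these sides are negligible.

\smallskip
\emph{The top side of $\Gamma$.} Apply Lemma \ref{lem:integral} with $t=t^*$. The endpoints of $I$ correspond to points of $\partial Q$, so the error term is negligible by \eqref{eq:kappa} and Lemma \ref{lem:crit}(a). By Lemma \ref{lem:F} and \eqref{eq:top}, the main term is a constant of modulus one times
\[
\mathcal I:=\frac1h\iint_{Q\cap\{|x|\leq a_r\}}A_r(\sigma)\,e^{\Phi(\sigma+i\tau^*)/h}\,d\sigma .
\]
The amplitudes $A_r$ are uniformly bounded. Near $\sigma^*$ they converge uniformly to $\sin\frac{x+iy^*+\pi}m$, which is nonzero because $y^*>0$.

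For large $r$, the point $\sigma^*$ is interior to the domain, at a distance from its boundary that is bounded below. The phase $\Phi(\sigma+i\tau^*)$ is stationary there, and by (P2) the real part of its Hessian $\mathcal H$ is negative definite. With Lemma \ref{lem:crit}(a), this gives $U(\sigma,\tau^*)\leq c-\delta|\sigma-\sigma^*|^2$ on $Q$ for some $\delta>0$. Substitute $\sigma=\sigma^*+\sqrt h\,\xi$. By dominated convergence,
\[
e^{-c/h}|\mathcal I|\ \longrightarrow\ C_0:=\frac{2\pi}{\sqrt{|\det\mathcal H|}}\,\Big|\sin\frac{x^*+iy^*+\pi}{m}\Big|>0 .
\]

\smallskip
Altogether, $|\Sigma|=h^{-1}(C_0+o(1))e^{c/h}$. Since $rh=2\pi$, Lemma \ref{lem:formula} gives
\[
|RT_r(M)|=\Big(\frac{2C_0}{\pi\sqrt m}+o(1)\Big)e^{\frac r{4\pi}\vol(M)},
\]
and the theorem follows from \eqref{eq:TV}. \qed

\end{document}
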